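# Universality of the empirical process of the periodogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized periodogram ordinates of a stationary time series are commonly treated as independent exponential variables. For i.i.d. observations with a smooth law, Faÿ and Soulier proved a functional central limit theorem for their empirical distribution function. Shao and Wu left the extension to nonlinear time series open. We obtain this extension under four moments and a sufficiently fast polynomial decay of the physical dependence coefficients. No density or Cramér condition is needed. Nonlinearity enters the limit through one number, the long-run variance of the squared innovations, and it disappears once the ordinates are divided by their average. We also prove a central limit theorem for the sum of the log-periodogram, and hence for the Davis–Jones estimator of the prediction variance. The results cover GARCH models, iterated random functions and processes with discrete values.

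## 1 Introduction

Let $X_1,\dots,X_n$ be observations of a stationary process with spectral density $f$. Put $\lambda_j=2\pi j/n$, $m=\lfloor (n-1)/2\rfloor$ and

$$I(\lambda)=\frac1{2\pi n}\Big|\sum_{t=1}^nX_te^{it\lambda}\Big|^2,\qquad \tilde I_j=\frac{I(\lambda_j)}{f(\lambda_j)},\quad 1\le j\le m .$$

For Gaussian white noise, the $\tilde I_j$ are independent with distribution function $F(x)=1-e^{-x}$. How much of this survives for other processes? A natural object to study is the empirical process

$$\mathbb G_n(x)=\sqrt m\,\big(F_n(x)-F(x)\big),\qquad F_n(x)=\frac1m\sum_{j=1}^m\mathbf 1\{\tilde I_j\le x\}.$$

The law of large numbers $F_n\to F$ goes back to Freedman and Lane [11] for independent data and to Chen and Hannan [2] for linear processes. The fluctuations are more delicate. For i.i.d. data they were studied by Kokoszka and Mikosch [15] and by Faÿ and Soulier [10], who proved a functional limit theorem with a fourth-cumulant correction to the Brownian bridge. For linear processes, central limit theorems and moment bounds for nonlinear functionals of the periodogram are given in [9] and [8].

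This work relies on Edgeworth expansions for sums of independent variables. It needs independent innovations, and for singular functionals it also needs a smooth innovation law. Shao and Wu [19, Section 2] proved the law of large numbers for nonlinear processes, and remarked that it "seems very difficult" to generalize the theorem of Faÿ and Soulier to that case.

**Question A.** *Does $\mathbb G_n$ converge weakly for nonlinear time series, and how does the limit depend on the process?*

We answer this question for all processes with four moments, a positive spectral density and sufficiently weak physical dependence. To our knowledge, the result is new even for independent random signs.

In a similar setting, Jirak and Köstenberger [14] proved the universality of the AIC. They factor the inverse covariance matrix so that a high-dimensional second-order statistic is expressed through innovations. The innovations are dependent, but they inherit physical dependence, and conditioning on finite windows then substitutes for independence. We use their result that the innovations inherit physical dependence. In terms of the standardized innovations $e_t$, we obtain

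$$\mathbb G_n(x)=Z_n(x)-xe^{-x}\,\frac1{\sqrt{2n}}\sum_{t=1}^n(e_t^2-1)+o_{\mathbb P}(1),$$

where the limit of $Z_n$ is the same for all processes.

Two further arguments replace the Edgeworth expansions. First, an upper bound for joint characteristic functions, valid slightly beyond the Berry–Esseen range, allows us to smooth the indicators on a coarse scale. Second, a Gaussian interpolation treats all $m$ frequencies at once. Its error would be of order one if bounded term by term, but it exhibits cancellation once the quadratic part of the statistic is removed.

Section 2 states the results, Section 3 gives examples, and Section 4 contains the proofs.

## 2 Notation and main results

We write $\|\cdot\|_q$ for the $L^q$ norm, $\Rightarrow$ for weak convergence and $\gamma$ for Euler's constant. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $n$. We identify $\mathbb C$ with $\mathbb R^2$, and all derivatives are real derivatives.

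### 2.1 Preliminaries

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be i.i.d. and consider a centered process

$$X_t=g(\varepsilon_t,\varepsilon_{t-1},\dots).\tag{1}$$

For a function $V$ of this sequence, $V^{(u)}$ denotes its value after $\varepsilon_u$ is replaced by an independent copy. Following Wu [20], set

$$\delta_q^X(l)=\|X_l-X_l^{(0)}\|_q,\qquad D_q^X(\alpha)=\sum_{l\ge0}(1+l)^\alpha\delta_q^X(l).$$

Throughout, $\alpha_0$ is an absolute constant, fixed in Section 4.2.

**Assumption A.**

- **(G)** The spectral density $f$ is bounded away from zero.
- **(I)** $X_0\in L^4$ and $D_4^X(\alpha_0)<\infty$.

Under this assumption we have the Wold representation $X_t=\sum_{l\ge0}b_le_{t-l}$. The $e_t$ are uncorrelated with unit variance, and $\sigma^2=b_0^2$ is the one-step linear prediction variance. Put

$$\varsigma^2=\sum_{h\in\mathbb Z}\operatorname{Cov}(e_0^2,e_h^2),$$

which is finite by Lemma 4 below. Let $Z$ be the continuous centered Gaussian process on $[0,\infty]$ with

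$$\mathbb E\,Z(x)Z(y)=F(x\wedge y)-F(x)F(y)-xye^{-x-y}.$$

It is the limit of the empirical process of an exponential sample with estimated scale.

### 2.2 Main results

**Theorem 1.** *Under Assumption A,*

$$\mathbb G_n\Rightarrow\Big(Z(x)-\frac{\varsigma}{\sqrt2}\,xe^{-x}N\Big)_{x\in[0,\infty]}\quad\text{in }D[0,\infty],$$

*where $N$ is standard normal and independent of $Z$. The limit has covariance*

$$F(x\wedge y)-F(x)F(y)+\Big(\frac{\varsigma^2}2-1\Big)xye^{-x-y}.$$

In applications $f$ is fitted. Let $(f_\theta)$ be positive functions indexed by a subset of $\mathbb R^p$, with $f=f_{\theta_0}$ and $\sup_\lambda|\log f_\theta(\lambda)-\log f_{\theta'}(\lambda)|\lesssim|\theta-\theta'|$. Given an estimator $\hat\theta$, divide the ratios $I(\lambda_j)/f_{\hat\theta}(\lambda_j)$, $j\le m$, by their average. Let $\hat F_n$ be the empirical distribution function of the resulting numbers.

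**Theorem 2 (Universality).** *If Assumption A holds and $\hat\theta-\theta_0=O_{\mathbb P}(n^{-1/2})$, then $\sqrt m(\hat F_n-F)\Rightarrow Z$.*

The limit thus depends neither on the process nor on the estimator. Our last result concerns the logarithm, whose singularity is not covered by Theorem 1. Based on Kolmogorov's formula, Davis and Jones [5] proposed the estimator

$$\hat\sigma^2=\exp\Big(\gamma+\frac1m\sum_{j=1}^m\log\big(2\pi I(\lambda_j)\big)\Big).$$

**Theorem 3.** *Under Assumption A, all $\tilde I_j$ are positive with probability tending to one, and*

$$\frac1{\sqrt m}\sum_{j=1}^m(\log\tilde I_j+\gamma)\Rightarrow\mathcal N\Big(0,\frac{\pi^2}6-1+\frac{\varsigma^2}2\Big).$$

*Consequently, $\sqrt n(\hat\sigma^2/\sigma^2-1)\Rightarrow\mathcal N(0,\pi^2/3-2+\varsigma^2)$.*

**Remark.** Four moments are needed for $\varsigma^2$ to be defined. The decay exponent, in contrast, is not optimized: our $\alpha_0$ is large, and we do not reach the value $5/2$ used in [14]. Geometric decay, a standard hypothesis in nonlinear spectral theory [19], is always sufficient.

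## 3 Examples

### 3.1 Independent data and linear processes

Let $X_t$ be i.i.d. with mean zero, variance one and a finite fourth moment. Assumption A holds, with $\varsigma^2=\mathbb EX_0^4-1$. For random signs $\varsigma=0$, so $\mathbb G_n\Rightarrow Z$.

The circulant matrix $C_n$ with first row $(X_1,\dots,X_n)$ has squared singular values $2\pi nI(\lambda_j)$, $0\le j<n$. The frequencies $0$ and $\pi$ are handled by the ordinary central limit theorem, so Theorem 3 gives

$$\frac{\log|\det C_n|-\frac n2(\log n-\gamma)}{\sqrt n}\Rightarrow\mathcal N\Big(0,\frac{\pi^2}{12}+\frac{\mathbb EX_0^4-3}4\Big).$$

Causal linear filters of such variables are covered if their coefficients satisfy $\sum_l l^{\alpha_0}|c_l|<\infty$ and the transfer function has no zero on the unit circle.

### 3.2 GARCH processes

Let $X_t=L_t\varepsilon_t$ and $L_t^2=\omega+aX_{t-1}^2+bL_{t-1}^2$, where $\omega>0$, $a,b\ge0$, and $\varepsilon_t$ is standardized with $\mathbb E(b+a\varepsilon_0^2)^2<1$. Then $\delta_2^{L^2}(l)$ decays geometrically, and hence so does $\delta_4^X(l)$. The process is white noise, so Assumption A holds and $e_t=X_t/\|X_0\|_2$. Volatility clustering enlarges $\varsigma^2$, but leaves the limit in Theorem 2 unchanged.

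### 3.3 Iterated random functions

Suppose that $X_t=R_{\varepsilon_t}(X_{t-1})$ is geometrically moment contracting in $L^4$, in the sense of [21]. Then (I) holds with every exponent, and all three theorems apply whenever $f>0$.

## 4 Proofs

Section 4.1 passes to the innovations. Sections 4.2 and 4.3 deduce the theorems from three lemmas, which are proved in Sections 4.4 and 4.5.

### 4.1 Physical dependence and the innovations

Let $V_t$ be a centered process of the form (1) with $D_2^V(0)<\infty$ and spectral density $f_V$. Put $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, $\mathcal P_0=\mathbb E(\cdot|\mathcal F_0)-\mathbb E(\cdot|\mathcal F_{-1})$ and $V_t^M=\mathbb E(V_t|\varepsilon_{t-M},\dots,\varepsilon_t)$. We use the following standard facts (see [20], [14]):

$$\|V_t-V_t^M\|_2\le\sum_{l>M}\delta_2^V(l),\qquad \delta_q^{V^M}\le\delta_q^V,\qquad\|\mathcal P_0V_l\|_2\le\delta^V_2(l)\wedge\|V_0\|_2,\tag{2}$$

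$$\Big\|\sum_{t=1}^nV_t\Big\|_2\le\sqrt n\sum_{l\ge0}\|\mathcal P_0V_l\|_2,\qquad 2\pi f_V(\lambda)=\Big\|\sum_{l\ge0}e^{il\lambda}\mathcal P_0V_l\Big\|_2^2 .\tag{3}$$

The next lemma is the transfer principle of [14].

**Lemma 4.** *We have $\sum_l(1+l)^{\alpha_0}|b_l|<\infty$ and $D_4^e(\alpha_0)<\infty$.*

*Proof.* Orthogonality of the projections gives $|\operatorname{Cov}(X_0,X_h)|\le\sum_l\delta_2^X(l)\delta_2^X(l+h)$. So the autocovariances are summable with weight $h^{\alpha_0}$. Since $f>0$, Theorem 3.8.4 of [1] shows that $(b_l)$ and the coefficients in $e_t=\sum_{l\ge0}a_lX_{t-l}$ are summable with the same weight. Finally, $\delta_4^e(l)\le\sum_{h\le l}|a_h|\delta_4^X(l-h)$. ∎

Put $b(\lambda)=\sum_lb_le^{il\lambda}$, so that $|b|^2=2\pi f$, and

$$Q_n=(2n)^{-1/2}\sum_{t=1}^n(e_t^2-1).$$

For a fixed integer $H$, let $v_t$ be the centered version of $H\wedge\mathbb E(e_t^2|\varepsilon_{t-H},\dots,\varepsilon_t)$, and let $\varsigma_H^2$ be its long-run variance. Both $v_t$ and $e_t^2$ have coefficients $\delta_2(l)\le C\delta_4^e(l)$. By (2), (3) and dominated convergence,

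$$\sup_n\Big\|n^{-1/2}\sum_{t=1}^n(e_t^2-1-v_t)\Big\|_2\to0\quad\text{and}\quad\varsigma_H\to\varsigma\qquad(H\to\infty).\tag{4}$$

### 4.2 Proof of Theorem 1

**Parameters.** Let $\eta\in(0,1/100)$, let $k\ge8/\eta$ be an even integer, and put

$$U=n^\eta,\qquad M=\lceil n^{\eta/(30k)}\rceil,\qquad T=M^3\sqrt n,\qquad\alpha_0=300k^2/\eta .$$

Thus $M^{-\alpha_0}\le n^{-10k}$. We write $a\lessapprox b$ if $a\lesssim U^Cb$ with an absolute exponent $C$ that does not depend on $\eta$ or $k$. Only finitely many such exponents occur. We fix $\eta$ so that $C\eta<1/12$ for all of them, and take $n$ large.

**Fourier coefficients.** With Theorem 2 in mind, we allow a bounded deterministic array $d=(d_j)_{j\le m}$, with average $\bar d$, and set

$$w_j=\frac{c_j}{\sqrt n}\sum_{t=1}^nX_te^{it\lambda_j},\qquad c_j=\frac{(1+d_j/\sqrt m)^{1/2}}{b(\lambda_j)} .$$

Then $|w_j|^2=(1+d_j/\sqrt m)\tilde I_j$. Let $\mathbb G_n^d$ be defined like $\mathbb G_n$, with $|w_j|^2$ in place of $\tilde I_j$. For $x\in\mathbb R^n$ write $\hat x_j=n^{-1/2}\sum_{s=1}^nx_se^{is\lambda_j}$. Let $G,G_1,G_2,\dots$ be independent standard complex Gaussian variables, and $\mathbf G=(G_j)_{j\le m}$.

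**Periodized innovations.** The variable $e_s^M$ is a function of $\varepsilon_{s-M},\dots,\varepsilon_s$. For $1\le s\le n$, let $e_s^\circ$ be the same function with the indices reduced modulo $n$ into $\{1,\dots,n\}$. Define $v_s^\circ$ from $v_s$ in the same way. Let $y_s$ be the centered version of $e_s^\circ\mathbf 1\{|e_s^\circ|\le n^{1/3}\}$.

**Smoothing.** Fix a smooth radial function $\chi:\mathbb C\to[0,1]$ that equals one for $|z|\le1$ and zero for $|z|\ge2$. Let $K$ be the Schwartz function with Fourier transform $\chi$, and put $K_a(w)=a^2K(aw)$. Define

$$\varphi_x(w)=\mathbf 1\{|w|^2\le x\},\qquad\varphi_{\log}(w)=\log|w|^2,\qquad\mathcal X=\{F^{-1}(l/n):0\le l\le n\}.$$

The finite points of $\mathcal X$ are at most $\log n$.

Let $J_0,J_1$ be the Bessel functions, so that $J_0(r|w|)$ is the average of $e^{i\operatorname{Re}\bar zw}$ over $|z|=r$. Put $q(w)=|w|^2\chi(w/U)$ and

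$$\psi_r(w)=\frac1r\Big[J_0(r|w|)-e^{-r^2/4}+\frac{r^2}4e^{-r^2/4}\big(q(w)-1\big)\Big],\qquad0<r\le2U.\tag{5}$$

The derivatives of $\psi_r$ of orders one to six are $\lessapprox1$, uniformly in $r$ and $w$. Since $\mathbb EJ_0(r|G|)=e^{-r^2/4}$ and $\Delta J_0(r|\cdot|)=-r^2J_0(r|\cdot|)$, the last term in (5) ensures that

$$\mathbb E\,\Delta\psi_r(G)=O(e^{-cU^2}).\tag{6}$$

For $w\in\mathbb C^m$ define

$$S(w)=\Big(m^{-1/2}\sum_{j}\psi_r(w_j)\Big)_{r}\in\mathcal H:=L^2(0,2U),\qquad Q(w)=m^{-1/2}\sum_j(|w_j|^2-1).$$

**Lemma 5 (Smoothing).** *In probability,*

$$\max_{x\in\mathcal X\cup\{\log\}}\Big|m^{-1/2}\sum_{j=1}^m(\varphi_x-\varphi_x*K_U)(w_j)\Big|\to0 .$$

**Lemma 6 (Reduction to the innovations).** *With probability tending to one, $\max_j|w_j|\le U$ and $\|S(w)-S(\hat y)\|_{\mathcal H}\lessapprox n^{-1/4}$. Moreover, $Q(w)=Q_n+\bar d+o_{\mathbb P}(1)$.*

**Lemma 7 (Gaussian comparison).** *Fix $H$, and let $N$ be standard normal and independent of $\mathbf G$. If the first three derivatives of $\Phi:\mathcal H\times\mathbb R\to\mathbb C$ are uniformly $\lessapprox1$, then*

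$$\Big|\mathbb E\,\Phi\Big(S(\hat y),n^{-1/2}\sum_sv_s^\circ\Big)-\mathbb E\,\Phi\big(S(\mathbf G),\varsigma_HN\big)\Big|\lessapprox n^{-1/6}.$$

*Proof of Theorem 1.* Fourier inversion for the indicator of a disc gives

$$\varphi_x*K_U(w)=\int_0^{2U}\kappa_x(r)J_0(r|w|)\frac{dr}r,\qquad\kappa_x(r)=\chi(r/U)\,r\sqrt xJ_1(r\sqrt x).$$

Put $\kappa_\infty=0$. Then $\|\kappa_x\|_{\mathcal H}\lessapprox1$ on $\mathcal X$. Now insert (5), and use the identity $\int_0^\infty\sqrt xJ_1(r\sqrt x)e^{-ar^2/4}dr=1-e^{-x/a}$ together with its derivative at $a=1$. For $|w|\le U$ this yields

$$\varphi_x*K_U(w)-F(x)=\langle\kappa_x,\psi_\cdot(w)\rangle-xe^{-x}(|w|^2-1)+O(e^{-cU^2}).\tag{7}$$

Set $Z_n(x)=\langle\kappa_x,S(\hat y)\rangle$. By Lemmas 5 and 6, uniformly on $\mathcal X$,

$$\mathbb G_n^d(x)=Z_n(x)-xe^{-x}(Q_n+\bar d)+o_{\mathbb P}(1).\tag{8}$$

Gaussian white noise satisfies Assumption A, and in that case $w$ has the law of $\mathbf G$ when $d=0$. Hence Lemma 5 and (7) also give, uniformly on $\mathcal X$,

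$$Z_n^G(x):=\langle\kappa_x,S(\mathbf G)\rangle=m^{-1/2}\sum_j\Big(\mathbf 1\{E_j\le x\}-F(x)+xe^{-x}(E_j-1)\Big)+o_{\mathbb P}(1),$$

where the $E_j=|G_j|^2$ are i.i.d. exponential. Extend $Z_n$ and $Z_n^G$ to $[0,\infty]$ as step functions. Donsker's theorem and the multivariate central limit theorem show that $Z_n^G\Rightarrow Z$.

Apply Lemma 7 to $\Phi(S,u)=\exp(i\langle\kappa,S\rangle+i\theta u)$, where $\kappa$ is a finite linear combination of the $\kappa_x$. Note that $\sum_s v_s^\circ-\sum_s v_s$ is bounded for fixed $H$. Letting $H\to\infty$ and using (4), we find that $(Z_n,Q_n)$ converges to $(Z,\varsigma N/\sqrt2)$ in finite-dimensional distributions, with $N$ independent of $Z$.

For tightness, let $\omega_\delta(S)$ be the maximum of $\langle\kappa_x-\kappa_{x'},S\rangle$ over the pairs in $\mathcal X$ with $|F(x)-F(x')|\le\delta$. We use the smooth maximum over these pairs (cf. [3]),

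$$U^{-1}\log\sum_{(x,x')}\exp\big(U\langle\kappa_x-\kappa_{x'},S\rangle\big).$$

It differs from $\omega_\delta(S)$ by at most $2U^{-1}\log(n+1)$, and its first three derivatives are $\lessapprox1$. Composing it with a smooth step function and applying Lemma 7 gives

$$\limsup_n\mathbb P\big(\omega_\delta(S(\hat y))>3\epsilon\big)\le\limsup_n\mathbb P\big(\omega_\delta(S(\mathbf G))>\epsilon\big).$$

The right side tends to zero with $\delta$. So $Z_n$ is asymptotically equicontinuous, and $(Z_n,Q_n)\Rightarrow(Z,\varsigma N/\sqrt2)$.

Finally, if $x$ lies between adjacent points $x_-,x_+$ of $\mathcal X$, monotonicity gives

$$\mathbb G_n^d(x_-)-\sqrt m/n\le\mathbb G_n^d(x)\le\mathbb G_n^d(x_+)+\sqrt m/n.$$

Thus (8) holds uniformly on $[0,\infty]$. The case $d=0$ is the theorem. ∎

### 4.3 Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Define $d(\theta,a)$ by $1+d_j/\sqrt m=f(\lambda_j)/(af_\theta(\lambda_j))$. Fix $C,\epsilon>0$. The arrays with $|\theta-\theta_0|+|a-1|\le Cn^{-1/2}$ are uniformly bounded. They are covered by a number of sup-norm balls of radius $\epsilon$ that does not depend on $n$.

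Both $\mathbb G_n^d(x)$ and $Q(w)$ are monotone in each $d_j$. Apply (8) and Lemma 6 to the centers of these balls shifted by $\pm\epsilon$, and let $\epsilon\to0$. This shows that (8) and the expansion of $Q(w)$ hold uniformly over these arrays.

Let $\hat a$ be the average of the ratios $I(\lambda_j)/f_{\hat\theta}(\lambda_j)$. For $d=d(\hat\theta,1)$ we have $Q(w)=\sqrt m(\hat a-1)$, so $\hat a-1=O_{\mathbb P}(n^{-1/2})$. For $d=d(\hat\theta,\hat a)$ we have $Q(w)=0$, so $Q_n+\bar d=o_{\mathbb P}(1)$. Now (8) reads $\sqrt m(\hat F_n-F)=Z_n+o_{\mathbb P}(1)$. ∎

*Proof of Theorem 3.* Positivity is shown in the proof of Lemma 5. There is a constant $c_0$ such that, for all $a\ge1$,

$$\varphi_{\log}*K_a(w)=c_0+2\int_0^\infty\big(\mathbf 1\{r\le1\}-\chi(r/a)J_0(r|w|)\big)\frac{dr}r .\tag{9}$$

Indeed, both sides are smooth and radial with Laplacian $4\pi K_a$, and at $w=0$ both equal a constant minus $2\log a$. Put $\kappa_{\log}(r)=-2\chi(r/U)$. Inserting (5), we obtain for $|w|\le U$

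$$\varphi_{\log}*K_U(w)+\gamma=\mu_n+\langle\kappa_{\log},\psi_\cdot(w)\rangle+|w|^2-1+O(e^{-cU^2}),$$

where the constant $\mu_n$ does not depend on the process. By Lemmas 5 and 6,

$$m^{-1/2}\sum_j(\log\tilde I_j+\gamma)=\sqrt m\mu_n+\langle\kappa_{\log},S(\hat y)\rangle+Q_n+o_{\mathbb P}(1).$$

For Gaussian white noise, the same identity and Lemma 5 give

$$\sqrt m\mu_n+\langle\kappa_{\log},S(\mathbf G)\rangle=m^{-1/2}\sum_j(\log E_j+\gamma-E_j+1)+o_{\mathbb P}(1)\Rightarrow\mathcal N(0,\pi^2/6-1).$$

Lemma 7 and (4) now yield the first limit, as in the proof of Theorem 1. Since $\log f$ is Lipschitz, Kolmogorov's formula gives $m^{-1}\sum_j\log(2\pi f(\lambda_j))=\log\sigma^2+O(1/n)$. The second limit follows. ∎

### 4.4 Proof of Lemma 5

Call $j\le m$ *regular* if the root of unity $e^{i\lambda_j}$ has order at least $n^{1/8}$. Otherwise $j/n$ has a reduced denominator below $n^{1/8}$, so at most $n^{1/4}$ indices are irregular.

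We begin with a deterministic substitute for Cramér's condition. Related differencing arguments were used for random polynomials by Konyagin and Schlag [16] and by Cook and Nguyen [4].

**Lemma 8.** *Let $l\le k$, let $j_1,\dots,j_l\le m$ be distinct, let $\zeta\in\mathbb C^l$, and put*

$$a_u=n^{-1/2}\operatorname{Re}\sum_{\nu=1}^l\zeta_\nu e^{iu\lambda_{j_\nu}}.$$

*If all $j_\nu$ are regular and $|\zeta|\le\Lambda\sqrt n$ with $1\le\Lambda\lesssim M^3$, then*

$$\sum_{u=1}^n(1-\cos a_u)\gtrsim\Lambda^{-2k}|\zeta|^2 .$$

*If $|\zeta|\le\sqrt n/k$, this holds with $\Lambda=1$ and without regularity.*

*Proof.* Orthogonality gives $\sum_ua_u^2=|\zeta|^2/2$. In the second case $|a_u|\le1$, and we use $1-\cos a\ge a^2/3$ for $|a|\le1$.

In the first case, divide the unit circle into $L=\lceil2\pi k\Lambda\rceil$ equal arcs. By the pigeonhole principle, at least $nL^{-l}$ residues $h$ modulo $n$ place $(e^{ih\lambda_{j_\nu}})_\nu$ in the same product of arcs. Subtracting one of them gives a set $\mathcal B$ of at least $nL^{-l}$ residues with $|e^{ih\lambda_{j_\nu}}-1|\le1/(k\Lambda)$ for all $\nu$. In particular, $|a_{u+h}-a_u|\le1$ for $h\in\mathcal B$.

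Choose $\nu$ with $|\zeta_\nu|$ maximal, and put $\theta=L^{-l}/2$. By regularity, at most $n(\theta+n^{-1/8})$ residues satisfy $|e^{ih\lambda_{j_\nu}}-1|\le\theta$. This number is smaller than $|\mathcal B|$, since $L^l\lesssim M^{3k}=o(n^{1/8})$. So some $h\in\mathcal B$ has $|e^{ih\lambda_{j_\nu}}-1|>\theta$. For this $h$, orthogonality gives

$$\frac{\theta^2|\zeta|^2}{2k}\le\sum_u(a_{u+h}-a_u)^2\le3\sum_u\big(1-\cos(a_{u+h}-a_u)\big)\le12\sum_u(1-\cos a_u).$$

The last step uses periodicity and $1-\cos(a-a')\le2(1-\cos a)+2(1-\cos a')$. ∎

Next we create independence by conditioning, in the spirit of [12] and [13].

**Lemma 9.** *For $l\le k$, distinct regular $j_1,\dots,j_l$ and $z\in\mathbb C^l$ with $|z|\le2kT$,*

$$\Big|\mathbb E\exp\Big(i\operatorname{Re}\sum_\nu\bar z_\nu w_{j_\nu}\Big)\Big|\lesssim e^{-c|z|^2/M}+n^{-5k}.$$

*For $|z|\le n^{1/3}$, regularity is not needed.*

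*Proof.* By (2), replacing $X_t$ by $X_t^M$ costs $O(T\sqrt nM^{-\alpha_0})=O(n^{-5k})$. Let $W$ be the resulting real linear form in $X_1^M,\dots,X_n^M$. For $1\le u\le n-M$, let $V_u$ be its part with $u\le t\le u+M$. Then $V_u$ depends only on $\varepsilon_{u-M},\dots,\varepsilon_{u+M}$, and $W-V_u$ does not depend on $\varepsilon_u$.

Let $\mathcal U$ be a residue class modulo $2M+1$ in $[1,n-M]$, and let $\mathcal G=\sigma(\varepsilon_s:s\notin\mathcal U)$. The $V_u$ with $u\in\mathcal U$ depend on disjoint sets of variables, and $W-\sum_{u\in\mathcal U}V_u$ is $\mathcal G$-measurable. Hence

$$|\mathbb Ee^{iW}|\le\prod_{u\in\mathcal U}\mathbb E\big|\mathbb E(e^{iV_u}|\mathcal G)\big|\le\prod_{u\in\mathcal U}(1-p_u)^{1/2},\qquad p_u=\mathbb E\big(1-\cos(V_u-V_u^{(u)})\big).$$

Choosing the best class gives $|\mathbb Ee^{iW}|\le\exp\big(-\sum_{u\le n-M}p_u/(4M+2)\big)$.

By stationarity, $V_u-V_u^{(u)}$ has the law of $a_u$ in Lemma 8, with the random vector

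$$\zeta_\nu=\bar z_\nu c_{j_\nu}\mathcal D(\lambda_{j_\nu}),\qquad\mathcal D(\lambda)=\sum_{t=0}^Me^{it\lambda}\big(X_t^M-(X_t^M)^{(0)}\big).$$

We have $\|\mathcal D(\lambda)\|_4\le D_4^X(0)$. Conditioning on $\mathcal F_0$ and using (3) gives $\|\mathcal D(\lambda)\|_2^2\ge2\pi f_{X^M}(\lambda)$. By (2) and (3), $f_{X^M}\to f$ uniformly. Thus $\mathbb E|\zeta|^2\gtrsim|z|^2$ and $\mathbb E|\zeta|^4\lesssim|z|^4$.

By the inequalities of Paley–Zygmund and Markov, $c|z|\le|\zeta|\le C|z|$ with probability bounded away from zero. Lemma 8 therefore yields

$$\sum_{u\le n-M}p_u\ge c\,(1\vee n^{-1/2}|z|)^{-2k}|z|^2-2M .$$

For $|z|\le\sqrt n$ this proves the claim. For $\sqrt n\le|z|\le2kT$ it gives the bound $C\exp(-cn/M^{6k+1})\lesssim n^{-5k}$. If $|z|\le n^{1/3}$, use the second case of Lemma 8. ∎

Esseen's inequality [7] states that a random vector $W\in\mathbb R^p$ falls into any ball of radius $\rho$ with probability at most $C_p\rho^p\int_{|z|\le1/\rho}|\mathbb Ee^{i\langle z,W\rangle}|dz$. Hence, for distinct regular indices, $l\le k$ and $\rho\ge1/T$,

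$$\sup_{u\in\mathbb C^l}\mathbb P\big(|(w_{j_\nu})_\nu-u|\le\rho\big)\lesssim(M\rho^2)^l .\tag{10}$$

For every $j\le m$ we also get

$$\mathbb P(|w_j|\le n^{-1/3})\lesssim Mn^{-2/3}.\tag{11}$$

**Lemma 10.** *Let $g:\mathbb C\to[-1,1]$ be continuous with $\int|g|\le\theta\le1$, and let its Fourier transform be supported in $\{M\le|z|\le2T\}$. Then*

$$\mathbb E\Big(\sum_{j\text{ regular}}g(w_j)\Big)^k\lesssim(1+nM\theta)^{k/2}.$$

*Proof.* Expand the power into terms $\mathbb E\prod_{\nu\le l}g(w_{j_\nu})^{p_\nu}$ with distinct $j_\nu$ and $\sum_\nu p_\nu=k$. The Fourier transform of $g^p$ is bounded by one and supported in $|z|\le2pT$.

If some $p_\nu$ equals one, Fourier inversion involves only $M\le|z|\le2kT$. By Lemma 9, the term is $O(T^{2k}n^{-5k})$. There are at most $n^k$ such terms, so their sum is bounded.

In the remaining terms $l\le k/2$. Since $g=g*K_{2T}$, we have $|g|^{p_\nu}\le|g|\le|g|*|K_{2T}|$. By (10) and the rapid decay of $K$,

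$$\sup_{u\in\mathbb C^l}\mathbb E\prod_\nu|K_{2T}(w_{j_\nu}-u_\nu)|\lesssim M^l .$$

Each such term is therefore $O((M\theta)^l)$, and there are $O(n^l)$ of them. ∎

*Proof of Lemma 5.*

**Indicators.** The case $x=\infty$ is trivial, so let $x\le\log n$. The irregular indices contribute $O(n^{-1/4})$, and we discard them. For $a\ge1$, the rapid decay of $K$ gives

$$|\varphi_x-\varphi_x*K_a|(w)\lesssim h_a(w):=\big(1+a\big||w|-\sqrt x\big|\big)^{-3},\qquad\int h_a\lesssim\frac{\log n}a .$$

The function $K^+(w)=K(w/2)^2$ is nonnegative, is positive near zero, and has Fourier support in $|z|\le2$. Also, $h_T$ changes by at most a constant factor over distances $1/T$. Hence, for large $C$, the function $h=C\,h_T*K_T^+$ dominates $|\varphi_x-\varphi_x*K_T|$. It is bounded, has Fourier support in $|z|\le2T$, and satisfies $\int h\lesssim T^{-1}\log n$.

With $g_1=\varphi_x*(K_T-K_U)$ and $g_2=h-h*K_M$, we obtain

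$$\Big|\sum_j(\varphi_x-\varphi_x*K_U)(w_j)\Big|\le\Big|\sum_jg_1(w_j)\Big|+\Big|\sum_jg_2(w_j)\Big|+m\sup|h*K_M| .$$

The last term is $\lesssim nM^2T^{-1}\log n=o(\sqrt n)$. Up to constant factors, $g_1$ and $g_2$ satisfy Lemma 10 with $\theta=U^{-1}\log n$. So each of the first two terms exceeds $\epsilon\sqrt m$ with probability $O(U^{-k/4})=O(n^{-2})$. A union bound over $\mathcal X$ finishes this case.

**The logarithm.** The average of $\log|w-u|$ over the circle $|u|=\rho$ is $\log(|w|\vee\rho)$. Therefore $\varphi_{\log}-\varphi_{\log}*K_a=R(a\,\cdot)$, where

$$R(w)=-2\int K(u)\log^+\frac{|u|}{|w|}\,du,\qquad|R(w)|\le C_p|w|^{-p}\quad\text{for every }p>0 .$$

By (10), (11) and a union bound, the following holds outside an event of probability $O(M^{-1}+Mn^{-5/12})$: we have $|w_j|>M^2/T$ for all regular $j$, and $|w_j|>n^{-1/3}$ for all irregular $j$. In particular, no $w_j$ vanishes.

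Taking $p=1/2$, the irregular indices then contribute $\sum|R(Uw_j)|\lesssim n^{5/12}$. Taking $p$ large, the regular ones satisfy $\sum|R(Tw_j)|\lesssim nM^{-2p}\to0$.

It remains to sum $g=R(U\cdot)-R(T\cdot)$ over the regular indices. We have $\int|g|\lesssim U^{-2}$. By (9), $|g|\lesssim\log n$ and $g$ has Fourier support in $U\le|z|\le2T$. Lemma 10 bounds the sum by $O_{\mathbb P}(\sqrt{nM}\,U^{-1}\log n)=o_{\mathbb P}(\sqrt n)$. ∎

### 4.5 Proofs of Lemmas 6 and 7

**Step I (Interpolation).** We use Gaussian interpolation for locally dependent variables; see Röllin [17]. All distances between sites are now cyclic.

The sequence $Y_s=(y_s,v_s^\circ)$ is cyclically stationary, and any two sets of sites at distance greater than $M$ carry independent variables. Let $\tilde Y=(\tilde y,\tilde v)$ be an independent centered Gaussian sequence with the same covariances. Put

$$Y(\tau)=\cos\tau\,Y+\sin\tau\,\tilde Y,\qquad0\le\tau\le\pi/2,$$

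and let $W_j=W_j(\tau)$ be the Fourier coefficients of its first component. Thus $W_j(0)=\hat y_j$.

The covariance matrices are circulant. Hence $W_1(\pi/2),\dots,W_m(\pi/2)$ and $n^{-1/2}\sum_s\tilde v_s$ are independent, and we can write them as $\sigma_1G_1,\dots,\sigma_mG_m$ and $\varsigma_HN$. With four moments, truncation at $n^{1/3}$ changes each covariance by $O(n^{-2/3})$. Since $e_t$ is white noise, (2) and Lemma 4 give

$$\sigma_j^2=\mathbb E|\hat y_j|^2=1+O(Mn^{-2/3}),\qquad0\le j<n.\tag{12}$$

Fix a site $s$. For $0\le\nu\le4$, let $\mathcal N_\nu$ be the set of sites within distance $\nu M$ of $s$. We use the following notation.

- $Y^{[\nu]}$ is $Y(\tau)$ with the coordinates in $\mathcal N_\nu$ set to zero.
- $\mathcal K_\nu$ is the set of vectors obtained from $Y(\tau)$ by multiplying the coordinates in $\mathcal N_\nu$ by numbers in $[0,1]$.
- $B_\nu=1+\sum_{t\in\mathcal N_\nu}(|y_t|+|v_t^\circ|+|\tilde y_t|+|\tilde v_t|)$.

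The vector $Y^{[\nu+1]}$ is independent of all variables at the sites in $\mathcal N_\nu$, and so of $B_\nu$. By the truncation,

$$\mathbb EB_\nu^p\lessapprox1\quad(p\le4),\qquad\mathbb EB_\nu^p\lessapprox n^{(p-4)/3}\quad(4\le p\le9).\tag{13}$$

Let $\Psi$ be a function on $(\mathbb R^2)^n$ with bounded derivatives of orders one to three. Let $|D^3\Psi|_s$ be the largest modulus of a third partial derivative in coordinates from $\mathcal N_4$. We claim that

$$\Big|\frac d{d\tau}\mathbb E\Psi(Y(\tau))\Big|\le\sum_{s=1}^n\mathbb E\Big[B_2^3\sup_{\mathcal K_2}|D^3\Psi|_s\Big].\tag{14}$$

To see this, let $\dot Y_s$ be the part of $dY(\tau)/d\tau$ supported at $s$, and put $V=Y(\tau)-Y^{[1]}$. By independence, $\mathbb ED\Psi(Y^{[1]})[\dot Y_s]=0$. The vectors $\dot Y_s$ and $V$ are uncorrelated, because $Y$ and $\tilde Y$ have the same covariances. They are also jointly independent of $Y^{[2]}$. Therefore

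$$\mathbb ED\Psi(Y(\tau))[\dot Y_s]=\int_0^1\mathbb E\big(D^2\Psi(Y^{[1]}+uV)-D^2\Psi(Y^{[2]})\big)[\dot Y_s,V]\,du .$$

The mean value theorem and summation over $s$ give (14).

**Step II (Cancellation across frequencies).** Call $\psi:\mathbb C\to\mathbb C$ *admissible* if $\psi$ and its first three derivatives are uniformly $\lessapprox1$ and $|\mathbb E\psi(G)|\lessapprox n^{-1/2}$. All partial derivatives of $\psi_r$ of orders one, two and three are admissible, uniformly in $r$. Indeed, the odd-order and the mixed second-order derivatives have Gaussian mean zero by symmetry, and (6) covers the pure second-order ones.

**Lemma 11.** *For admissible $\psi$ and deterministic $|a_j|\le1$, uniformly in $\tau$,*

$$\Big\|\sum_{j=1}^ma_j\psi(W_j)\Big\|_2\lessapprox n^{3/4},\qquad\sum_{s=1}^n\mathbb E\Big|\sum_{j=1}^m\psi(W_j)e^{is\lambda_j}\Big|^4\lessapprox n^{7/2}.$$

*Proof.* Consider a product of two or four factors $\psi(W_j)$ or $\overline{\psi(W_j)}$ with distinct indices. As a function of $Y(\tau)$, its third partial derivatives are $\lessapprox n^{-3/2}$. By (13) and (14), its mean changes by $\lessapprox n^{-1/2}$ between $\tau$ and $\pi/2$. At $\pi/2$ the factors are independent, and by (12) each has mean $\lessapprox n^{-1/2}$. So the product has mean $\lessapprox n^{-1/2}$ for every $\tau$.

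The squared norm in the first claim is thus $\lessapprox n+n^{3/2}$. The second expression equals $n$ times a sum of fourth-order product moments over $j_1+j_2=j_3+j_4$. There are $O(n^3)$ such quadruples, and $O(n^2)$ of them have a repeated index. This gives the bound $n(n^{5/2}+n^2)$. ∎

**Step III (Proof of Lemma 6).** The sites can be partitioned into at most $2M+1$ classes, each carrying independent $y_s$. Rosenthal's inequality [18] in each class gives $\|\hat y_j\|_p\le C_pM$ for every $p$. So $\max_j|\hat y_j|\le U/2$ with probability tending to one.

With probability $1-O(n^{-1/3})$, no $e_s^\circ$ is truncated. Then $y_s-e_s^\circ$ is a constant of order $1/n$, and $\hat y_j=\widehat{e^\circ}_j$ for $1\le j\le m$. We work on these two events.

The Wold representation gives

$$\sum_{t=1}^nX_te^{it\lambda_j}=\sum_{l\ge0}b_le^{il\lambda_j}\sum_{s=1-l}^{n-l}e_se^{is\lambda_j}.$$

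For $l\le M$, the inner sum differs from $\sqrt n\,\hat e_j$ only through the $e_s$ with $s\in(-M,0]\cup(n-M,n]$. By Lemma 4 and (2), the terms with $l>M$ and the replacement of $e_s$ by $e_s^M$ cost $O(nM^{-\alpha_0})$ in $L^2$. Also, $e_s^M=e_s^\circ$ for $s>M$. Consequently,

$$w_j-\hat y_j=\beta_j\hat y_j+n^{-1/2}\sum_{\nu\le3M}a_{j\nu}\xi_\nu+\rho_j,\qquad\beta_j=(1+d_j/\sqrt m)^{1/2}-1.$$

Here the $a_{j\nu}$ are bounded and deterministic, the real variables $\xi_\nu$ satisfy $\|\xi_\nu\|_2\le2$, and $\|\rho_j\|_2\lesssim n^{-3}$. With probability tending to one, $\max_\nu|\xi_\nu|\le M$ and $\max_j|\rho_j|\le1/n$. Then $\max_j|w_j-\hat y_j|\lessapprox n^{-1/2}$, and so $\max_j|w_j|\le U$.

Let $\psi$ be $\psi_r$ or $q$, and put $\psi^\sharp(w)=\chi(w/U)D\psi(w)[w]$. By Taylor's formula, $m^{-1/2}\sum_j(\psi(w_j)-\psi(\hat y_j))$ equals

$$m^{-1/2}\sum_j\beta_j\psi^\sharp(\hat y_j)+(mn)^{-1/2}\sum_\nu\xi_\nu\sum_jD\psi(\hat y_j)[a_{j\nu}]$$

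up to an error $\lessapprox n^{-1/2}$. The first derivatives of $\psi$ are admissible, and so is $\psi^\sharp-\mathbb E\psi^\sharp(G)$. By Lemma 11, the display equals $m^{-1/2}\sum_j\beta_j\,\mathbb E\psi^\sharp(G)$ up to an error whose $L^2$ norm on our event is $\lessapprox n^{-1/4}$, uniformly in $r$.

Now $m^{-1/2}\sum_j\beta_j=\bar d/2+o(1)$. Gaussian integration by parts gives $\mathbb E\psi^\sharp(G)=\frac12\mathbb E\Delta\psi(G)+O(e^{-cU^2})$. For $\psi=\psi_r$ this is negligible by (6). Integrating over $r$ and applying Markov's inequality proves the claim about $S$.

For $\psi=q$ the mean tends to $2$, so $Q(w)=Q(\hat y)+\bar d+o_{\mathbb P}(1)$. Finally, Parseval's identity and (12) give

$$2\sum_{j=1}^m|\hat y_j|^2=\sum_{s=1}^ny_s^2+O_{\mathbb P}(1)=\sum_{s=1}^ne_s^2+O_{\mathbb P}(M).$$

Hence $Q(\hat y)=Q_n+o_{\mathbb P}(1)$. ∎

**Step IV (Proof of Lemma 7).** We apply (14) to $\Psi(x,x')=\Phi\big(S(\hat x),n^{-1/2}\sum_sx_s'\big)$. For a fixed site $s$, let $\Gamma_p$ be the largest $\mathcal H$-norm of a $p$-th partial derivative of $x\mapsto S(\hat x)$ in coordinates from $\mathcal N_4$. Put $\bar\Gamma_1=\Gamma_1+n^{-1/2}$. The chain rule gives

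$$|D^3\Psi|_s\lessapprox\Gamma_3+\Gamma_2\bar\Gamma_1+\bar\Gamma_1^3 .\tag{15}$$

For each $r$, a $p$-th partial derivative of $S(\hat x)$ is a sum of $2^p$ expressions $m^{-1/2}n^{-p/2}\sum_ja_j\psi(\hat x_j)$. Here $|a_j|\le1$ and $\psi$ is a $p$-th partial derivative of $\psi_r$. The trivial bound and Lemma 11 give

$$\sup\Gamma_p\lessapprox n^{(1-p)/2}\quad(p\le4),\qquad\|\Gamma_p(Y(\tau))\|_2\lessapprox n^{1/4-p/2}\quad(p=2,3).\tag{16}$$

The first derivative at site $t$ is $(mn)^{-1/2}\operatorname{Re}\sum_j\overline{\nabla\psi_r(W_j)}e^{it\lambda_j}$. Parseval's identity gives $\sum_s\Gamma_1(Y(\tau))^2\lessapprox1$, and Lemma 11 gives $\sum_s\mathbb E\Gamma_1(Y(\tau))^4\lessapprox n^{-1/2}$. By the Cauchy–Schwarz inequality,

$$\sum_s\mathbb E\bar\Gamma_1(Y(\tau))^2\lessapprox1,\qquad\sum_s\mathbb E\bar\Gamma_1(Y(\tau))^3\lessapprox n^{-1/4}.\tag{17}$$

It remains to separate these derivatives from the local variables. Put

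$$A_1=B_2\sup_{\mathcal K_2}\bar\Gamma_1,\qquad A_p=B_3^p\sup_{\mathcal K_3}\Gamma_p\quad(p=2,3).$$

For $p=2,3$, the first bound in (16) shows that $\Gamma_p$ differs from $\Gamma_p(Y^{[4]})$ by $\lessapprox n^{-p/2}B_4$ on $\mathcal K_4$. Thus $\|\Gamma_p(Y^{[4]})\|_2\lessapprox n^{1/4-p/2}$, and

$$A_p\lessapprox B_3^p\,\Gamma_p(Y^{[4]})+n^{-p/2}B_4^{p+1}.$$

Since $B_3$ and $Y^{[4]}$ are independent, (13) and (16) yield

$$\begin{aligned}\mathbb EA_3&\lessapprox n^{-5/4},\\ \mathbb EA_2^2&\lessapprox n^{-3/2}+n^{-2}n^{2/3}\lesssim n^{-4/3},\\ \mathbb EA_2^3&\lessapprox n^{2/3}n^{-1/2}n^{-3/2}+n^{-3}n^{5/3}\lesssim n^{-4/3}.\end{aligned}\tag{18}$$

On $\mathcal K_3$, the function $\Gamma_1$ differs from $\Gamma_1(Y^{[3]})$ by at most $B_3\sup_{\mathcal K_3}\Gamma_2$. Hence

$$A_1\le B_2\bar\Gamma_1(Y^{[3]})+A_2,\qquad\bar\Gamma_1(Y^{[3]})\le\bar\Gamma_1(Y(\tau))+A_2.$$

Since $B_2$ and $Y^{[3]}$ are independent, we get $\mathbb EA_1^p\lessapprox\mathbb E\bar\Gamma_1(Y(\tau))^p+\mathbb EA_2^p$ for $p=2,3$. By (17) and (18),

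$$\sum_s\mathbb EA_1^2\lessapprox1,\qquad\sum_s\mathbb EA_1^3\lessapprox n^{-1/4}.$$

Combining these bounds with (14), (15), (18) and the Cauchy–Schwarz inequality gives

$$\Big|\frac d{d\tau}\mathbb E\Psi(Y(\tau))\Big|\lessapprox\sum_s\mathbb E\big(A_3+A_2A_1+A_1^3\big)\lessapprox n^{-1/6}.$$

Integrate over $\tau\in[0,\pi/2]$. At the endpoint, (12) gives $\mathbb E\|S((\sigma_jG_j)_j)-S(\mathbf G)\|_{\mathcal H}\lessapprox n^{1/2-2/3}=n^{-1/6}$. This proves the lemma. ∎

The decomposition in Step III is a localized form of Bartlett's classical relation between the periodograms of a process and of its innovations; see [6, Section 10.3].
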